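\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=1.3in,right=1.3in,top=1.2in,bottom=1.3in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\adjt}{adj}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\begin{document}
\title[A short proof of the toric Picard rank bound]{A short proof that Gorenstein toric Fano $d$-varieties have Picard rank at most $2d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
He and Nill recently proved that a Gorenstein toric Fano variety of dimension $d$ has Picard rank at most $2d$, with equality only for powers of the del Pezzo surface of degree $6$. We give a simpler proof of both statements. It keeps their strategy of comparing an extremal facet with its neighbors, and obtains the bound from the identity $|I\cup J|+|I\cap J|=2d$ for the ray sets of two simplicial cones. Numerical bases, Steinitz's theorem and the classification in the $\Q$-factorial case are not needed.
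\end{abstract}
\maketitle

\section{Introduction}\label{Intro}

The Picard rank $\rho_X$ is one of the first invariants by which Fano varieties are sorted. For smooth Fano varieties of a fixed dimension $d$ it takes finitely many values \cite{KMM}, and one would like to know the largest. For Gorenstein toric Fano varieties, the same question is a problem about lattice polytopes, since these varieties are given by the spanning fans of reflexive polytopes \cite{Batyrev}.

Batyrev predicted the bound $2d$ in the smooth toric case. After partial results in \cite{VK,Debarre,Nill}, Casagrande \cite{Casagrande} established it for all simplicial reflexive polytopes, that is, in the $\Q$-factorial case. There $\rho_X+d$ is the number of vertices. For other polytopes the Picard rank also depends on the linear relations among the vertices of each facet. This dependence was studied by Eikelberg \cite{Eik92,Eik93}, Fujita \cite{Fujita} and He \cite{He}. Building on their work, He and Nill settled the general case, with a proof that they report was found using ChatGPT. Let $S_3$ be the blow-up of $\PP^2$ at three non-collinear points.

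\begin{theorem}[{\cite[Theorem 1.1]{HeNill}}]\label{main}
Every $d$-dimensional Gorenstein toric Fano variety $X$ satisfies $\rho_X\le 2d$. Moreover, $\rho_X=2d$ exactly when $d$ is even and $X\cong (S_3)^{d/2}$. Hence $\rho_X\le 2d-1$ for odd $d$.
\end{theorem}

The proof in \cite{HeNill} works modulo Eikelberg's space of affine dependences. It minimizes a sum of levels over all facets and all numerical bases in the sense of Fujita, and modifies the optimal basis by exchange arguments. The vertices of level zero are handled by a refinement of Steinitz's theorem. The case of equality is reduced to Casagrande's theorem, which in turn relies on a classification theorem of Nill.

The purpose of this note is to prove Theorem \ref{main} without these tools. We use only basic facts about polytopes and their triangulations, and the description of toric Cartier divisors by piecewise linear functions.

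Here is an outline. Take a facet $F$ and a set $C$ of vertices outside $F$ such that piecewise linear functions are determined by their values on $F\cup C$. Choose them so that the total lattice distance of $C$ from $F$ is minimal. Next, triangulate the tangent cone of the polar polytope at the vertex dual to $F$. A short generic segment centered at the origin has its ends in two simplicial cones, whose rays correspond to two sets $I$ and $J$ of $d$ neighbors of $F$. The facets in $I\cup J$ cover the vertices of level zero, and minimality leaves room for at most $|I\cap J|$ vertices of positive level in $C$. Therefore
\[
\rho_X\le |I\cup J|+|I\cap J|=2d.
\]
Section \ref{Analysis} explains which ideas are taken from \cite{HeNill} and earlier papers, and where the savings come from.

{\bfseries Declaration of AI-generated content.} This note, including its proofs, was written by the AI model Claude.

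\section{Preliminaries}\label{Prelim}

\subsection{Reflexive polytopes and triangulations}\label{Polytopes}
Let $N\cong\Z^d$ be a lattice with dual lattice $M$. We regard elements of $M_\R$ as linear functions on $N_\R$. Throughout, $P\subset N_\R$ is a {\em reflexive} polytope of dimension $d\ge2$. This means that $P$ is a lattice polytope with $0$ in its interior, and that for each facet $F$ there is $u_F\in M$ with $u_F=-1$ on $F$ and $u_F>-1$ on $P\setminus F$. The $u_F$ are the vertices of the polar polytope $P^*$, which also has $0$ in its interior. We write $V(P)$ and $V(F)$ for vertex sets. The {\em level} of $v\in V(P)$ with respect to $F$ is the integer $u_F(v)\ge-1$.

Let $\adjt(F)$ be the set of {\em neighbors} of $F$, the facets $G$ with $\dim(F\cap G)=d-2$. When $F$ is fixed, we put
\[
\ell_G:=u_G-u_F\in M\qquad\text{for } G\in\adjt(F).
\]
The kernel of $\ell_G$ is the hyperplane spanned by $F\cap G$. The function $\ell_G$ is positive on $F\setminus G$ and negative on $G\setminus F$. The $\ell_G$ are the edge vectors of $P^*$ at $u_F$, so they generate the extreme rays of the pointed $d$-dimensional cone
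\[
K_F:=\R_{\ge0}\,(P^*-u_F).
\]
In particular, they span $M_\R$. The point $-u_F$ lies in the interior of $K_F$.

We recall the {\em pulling triangulation} \cite[\S4.3]{DRS}. Let $K$ be a pointed $d$-dimensional polyhedral cone, and $r$ an extreme ray. Then $K$ is the support of a simplicial fan whose rays are the extreme rays of $K$, and whose maximal cones all have $d$ rays, one of which is $r$. To construct it, order the rays with $r$ first. Then triangulate the faces of $K$ by increasing dimension, joining the first ray of each face to the triangulations of those of its facets that miss this ray.

\subsection{Picard groups and determining pairs}
Let $X=X_P$ be the toric variety of the fan over the faces of $P$. Every Gorenstein toric Fano variety arises in this way from a reflexive polytope \cite[\S8.3]{CLS}. Let $L$ be the vector space of functions $N_\R\to\R$ that are linear on the cone over each facet of $P$. Then $\Pic(X)_\R\cong L/M_\R$ by \cite[\S4.2]{CLS}. For a facet $F$, let $L_F$ be the subspace of functions vanishing on $F$. As $F$ spans $N_\R$, we have $L=M_\R\oplus L_F$, so
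\[
\rho_X=\dim L_F .
\]

\begin{lemma}\label{neighbor}
Let $G\in\adjt(F)$ and $\varphi\in L_F$. Then $\varphi$ agrees on $G$ with a multiple of $\ell_G$. Thus vanishing on $G$ is a single linear condition on $\varphi\in L_F$, and it holds as soon as $\varphi$ vanishes at one point of $G\setminus F$.
\end{lemma}

\begin{proof}
On $G$, the function $\varphi$ agrees with a linear function that vanishes on $F\cap G$, hence on $\ker\ell_G$. Also, $\ell_G$ has no zero on $G\setminus F$.
\end{proof}

\begin{defi}\label{pair}
A {\em determining pair} $(F,C)$ consists of a facet $F$ and a set $C\subseteq V(P)\setminus F$ such that no nonzero $\varphi\in L$ vanishes on $F\cup C$. Its {\em cost} is $\sum_{c\in C}(1+u_F(c))$. It is {\em minimal} if no determining pair, with any facet, has smaller cost. We write $w(C):=\sum_{c\in C}c$.
\end{defi}

Minimal pairs exist, because there are finitely many pairs and $(F,V(P)\setminus F)$ is determining. One can move a pair to a neighboring facet by adding a single vertex.

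\begin{lemma}\label{pivot}
Let $(F,C)$ be a determining pair, $G\in\adjt(F)$ and $z\in V(F)\setminus G$. Then the {\em pivot} $\bigl(G,(C\setminus G)\cup\{z\}\bigr)$ is a determining pair. Its cost minus the cost of $(F,C)$ is $\ell_G(w(C)+z)$.
\end{lemma}

\begin{proof}
Suppose $\varphi\in L$ vanishes on $G$, on $C\setminus G$ and at $z$. By Lemma \ref{neighbor}, with $F$ and $G$ interchanged, $\varphi$ vanishes on $F$. It also vanishes on $C$, so $\varphi=0$. Since $1+u_G$ is zero on $G$ and $1+u_F(z)=0$, both costs can be computed as sums over $C\cup\{z\}$, of $1+u_G$ and of $1+u_F$ respectively. Now subtract.
\end{proof}

\section{The upper bound on Picard ranks}\label{Bound}

\subsection{Covering the zero layer with two simplicial cones}
If $F$ is a simplex, then $K_F$ is a simplicial cone, and the $d$ neighbors of $F$ cover the vertices of level zero \cite[Lemma 5.5]{Nill}. For a general facet we use two simplicial cones inside $K_F$, which may coincide. The prescribed neighbor $G_0$ below matters only for the case of equality.

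\begin{prop}\label{twocones}
Let $F$ be a facet of $P$, and $G_0\in\adjt(F)$. There are sets $I,J\subseteq\adjt(F)$, each of size $d$ and each containing $G_0$, such that:
\begin{enumerate}
\item[(a)] $-u_F=\sum_{G\in I\cap J}\lambda_G\ell_G$ for some real numbers $\lambda_G\ge0$;
\item[(b)] every vertex $v$ of $P$ with $u_F(v)=0$ lies on a facet in $I\cup J$.
\end{enumerate}
\end{prop}

\begin{proof}
Take a pulling triangulation of $K_F$ in which every maximal cone contains $\ell_{G_0}$. Choose $y\in M_\R$ that vanishes at no vertex of $P$. Scale $y$ down until both points $-u_F\pm y$ lie in $K_F$ and avoid the finitely many closed cones of the triangulation that miss $-u_F$. Let $I$ and $J$ index the rays of maximal cones containing $-u_F+y$ and $-u_F-y$ respectively. Both cones contain $-u_F$, and they intersect in the face with rays indexed by $I\cap J$. This gives (a).

If $v$ is a vertex with $u_F(v)=0$, then one of the functions $-u_F\pm y$ is negative at $v$. Hence $u_G(v)=\ell_G(v)<0$ for some $G\in I\cup J$. The only negative level is $-1$, so $v\in G$.
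\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{main}]
In dimension one, $X=\PP^1$ and $\rho_X=1$. So let $d\ge2$ and $X=X_P$. Take any minimal pair $(F,C)$ and any $G_0\in\adjt(F)$, and let $I$, $J$ and $\lambda_G$ be as in Proposition \ref{twocones}. Put $w:=w(C)$ and $C_+:=\{c\in C:u_F(c)\ge1\}$. The other elements of $C$ have level zero.

\smallskip
{\bfseries The inequality.} If $\varphi\in L_F$ vanishes on $C_+$ and on the facets in $I\cup J$, then it vanishes on $C$ by (b), so $\varphi=0$. By Lemma \ref{neighbor}, each of these facets imposes one linear condition. Therefore
\begin{equation}\label{count}
\rho_X\le |I\cup J|+|C_+|.
\end{equation}
For $G\in I\cap J$ and any $z\in V(F)\setminus G$, we have
\begin{equation}\label{term}
\lambda_G\ell_G(-w)\le\lambda_G\ell_G(z)\le\sum_{H\in I\cap J}\lambda_H\ell_H(z)=-u_F(z)=1 .
\end{equation}
The first inequality follows from Lemma \ref{pivot} and minimality. The second holds because every $\ell_H$ is nonnegative on $F$. Summing over $G$ and using (a), we get
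\begin{equation}\label{positive}
|C_+|\le u_F(w)=\sum_{G\in I\cap J}\lambda_G\ell_G(-w)\le|I\cap J|.
\end{equation}
By \eqref{count} and \eqref{positive}, $\rho_X\le|I\cup J|+|I\cap J|=2d$.

\smallskip
{\bfseries Equality forces $P$ to be simplicial.} Assume $\rho_X=2d$. Then \eqref{positive}, and hence \eqref{term}, consist of equalities, whichever minimal pair and neighbor $G_0$ we started with. In particular $\lambda_{G_0}\ell_{G_0}(-w)=\lambda_{G_0}\ell_{G_0}(z)=1$ for all $z\in V(F)\setminus G_0$. So every minimal pair $(F,C)$ satisfies:
\begin{enumerate}
\item[(i)] $u_F(c)\le1$ for all $c\in C$;
\item[(ii)] $\ell_G(w(C)+z)=0$ for all $G\in\adjt(F)$ and all $z\in V(F)\setminus G$.
\end{enumerate}
By (ii) and Lemma \ref{pivot}, every pivot of a minimal pair is minimal. The edge graph of $P^*$ is connected, so every facet of $P$ occurs in a minimal pair. Since the $\ell_G$ span $M_\R$, (ii) also shows that minimal pairs with the same facet have the same vector $w(C)$.

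Let $(F,C)$ be minimal, $G\in\adjt(F)$ and $z,z'\in V(F)\setminus G$. The pivots given by $z$ and $z'$ are minimal pairs with the same facet $G$, and their vectors differ by $z-z'$. Hence $z=z'$. Thus each $\ell_G$ is nonzero at only one vertex of $F$. Some $d$ of the $\ell_G$ form a basis of $M_\R$, and these cannot all vanish at a vertex. So $F$ has at most $d$ vertices, and $P$ is simplicial.

\smallskip
{\bfseries Finding the hexagons.} As $P$ is simplicial, every function on $V(P)$ extends uniquely to an element of $L$. So $|V(P)|=\dim L=3d$, and every determining pair has $C=V(P)\setminus F$. By (i), $u_F(-v)\ge-1$ for all facets $F$ and all vertices $v$. Therefore $P=-P$, and all levels lie in $\{-1,0,1\}$.

Fix a facet $F$ with vertices $e_1,\dots,e_d$, and let $e_1^*,\dots,e_d^*$ be the dual basis of $M_\R$. Let $G_i$ be the neighbor of $F$ that misses $e_i$. Then
\[
\ell_{G_i}=\delta_ie_i^*,\qquad\text{where }\delta_i=1+u_{G_i}(e_i)\in\{1,2\}.
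\]
The vertices of level one are the $-e_i$, which leaves $d$ vertices of level zero. Each of these lies on some $G_i$ by (b), and each $G_i$ has just one vertex outside $F$. So we can name them $b_1,\dots,b_d$ in such a way that $b_i\in G_j$ if and only if $i=j$. By symmetry, $-b_i=b_{i'}$ for an involution $i\mapsto i'$ without fixed points. In particular $d$ is even.

The number $\ell_{G_j}(b_i)=u_{G_j}(b_i)$ equals $-1$ exactly when $j=i$, and equals $1$ exactly when $-b_i\in G_j$, that is, when $j=i'$. Otherwise it is zero. Hence
\[
b_i=e_{i'}/\delta_{i'}-e_i/\delta_i .
\]
Applying $u_F$ gives $\delta_i=\delta_{i'}$. This common value is not $2$, since the vertex $b_i$ cannot be the midpoint of the distinct vertices $e_{i'}$ and $-e_i$. So all $\delta_i$ equal $1$. Then $e_i^*=\ell_{G_i}\in M$ for all $i$, which shows that $e_1,\dots,e_d$ is a basis of $N$. We conclude that $P$ is the free sum of the $d/2$ hexagons with vertices $\pm e_i,\ \pm e_{i'},\ \pm(e_{i'}-e_i)$. Each of them spans the fan of $S_3$, so $X\cong(S_3)^{d/2}$.

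Conversely, the fan of $(S_3)^{d/2}$ is simplicial with $3d$ rays, so its Picard rank is $2d$.
\end{proof}

\subsection{Analyzing the proof}\label{Analysis}
The closest earlier work is \cite{HeNill}, and our argument is a simplification of theirs. We owe to that paper the idea of optimizing a facet together with a set of vertices, the comparison with neighbors weighted by a positive relation, and the balance between $2d-m$ conditions on level zero and $m$ on positive levels. Our $|I\cap J|$ plays the role of their $m$. The deduction of simpliciality from the uniqueness of $w(C)$ is also theirs.

Several ingredients are older. Counting by levels and the passage to central symmetry appear in \cite{Casagrande}, and the choice of an extremal facet in \cite{Obro}. That vertices of level zero lie on neighbors goes back to \cite{Debarre} and \cite[Lemma 5.5]{Nill}. Lemma \ref{neighbor} is the elementary dual form of an observation of Eikelberg \cite{Eik93}, also used in \cite{He}. Looking in two opposite generic directions is a familiar device from proofs of Steinitz's theorem.

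The simplification comes from three changes.
\begin{enumerate}
\item Determining pairs replace numerical bases. No independence or cardinality is required of $C$, and points on the facet cost nothing. Passing to a neighbor is then just the addition of one vertex. This removes the space of affine dependences and its dimension lemmas, the exchange argument showing that an optimal basis has $d$ vertices on $F$, and the construction of a new basis for each ridge.
\item One triangulation yields both the positive relation and the covering, as $I\cap J$ and $I\cup J$, so their sizes add up to $2d$ automatically. This replaces the three parts of \cite[Proposition 3.1]{HeNill} and the refined Steinitz theorem quoted for it.
\item The case of equality ends with a computation in one basis, instead of an appeal to \cite{Casagrande} and, through it, to \cite[Theorem 5.8]{Nill}. That computation reproves the centrally symmetric case of Nill's result, which for smooth polytopes is contained in \cite{VK}. The $\Q$-factorial case of Theorem \ref{main} is thus proved along with the rest.
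\end{enumerate}

\end{document}
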